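\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\di}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\na}{\nabla}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sym}{\mathfrak{S}}
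\newcommand{\tra}{{\rm t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{\Large\bf On rectangular $\Wc$-algebras and affine cosets\\
for orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the rectangular $\Wc$-algebras of types $B$, $C$ and $D$
admit quadratic defining relations which do not depend on the number of
Jordan blocks. We use these relations to establish coset realizations
conjectured by Creutzig, Hikida and Uetoko. For any number of blocks
we construct explicit homomorphisms from the $\Wc$-algebras to cosets of
simple affine vertex superalgebras. We prove that in each conformal weight
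they are bijective for all but finitely many ranks of the coset.
\end{abstract}

\section{Introduction}
\label{sec:int}

Suppose that $\g$ is an orthogonal or symplectic Lie algebra over $\CC$ and that
$f\in\g$ is a nilpotent element with $M$ Jordan blocks, all of the same size
$\ell\geqslant 2$. The quantum Drinfeld--Sokolov reduction \cite{krw} attaches to
these data a one-parameter family of vertex algebras, the
{\em rectangular $\Wc$-algebras}. They have generators of conformal weights
at most $\ell$, and those of weight $1$ are currents for $\oa_M$ or $\spa_M$.
For $M=1$ one gets the principal $\Wc$-algebras of types $B$ and $C$.

Vertex algebras with the same currents also arise as cosets. Let $L_k(\p)$ be the
simple affine vertex superalgebra of an orthosymplectic Lie superalgebra $\p$.
If $H$ is an orthogonal or symplectic group with the Lie algebra $\h\subset\p$,
then the {\em coset} is
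\[
L_k(\p)^{H[t]}=\{v\in L_k(\p)^H\ |\ \h[t]\,v=0\}.
\]
Guided by higher spin holography, Creutzig, Hikida and Uetoko \cite{chu} conjectured
that the rectangular $\Wc$-algebras are realized by the cosets in the table
\[
\begin{array}{c|cccc}
\ell & \text{odd} & \text{even} & \text{odd} & \text{even}\\ \hline
\g & \oa_{\ell M} & \spa_{\ell M} & \spa_{\ell M} & \oa_{\ell M}\\
\p & \oa_{M+M'} & \osp_{M|M'} & \osp_{M'|M} & \spa_{M+M'}\\
\h & \oa_{M'} & \spa_{M'} & \oa_{M'} & \spa_{M'}
\end{array}
\]
and also by the cosets in which the type of $\h$ is switched; see
\cite[Table~2 \& App.~B]{chu}. The parameters are matched by equating the central
charges and the levels of the currents. Their evidence consists of operator product
expansions of the generators of weights $1$ and $2$. The type $A$ version of the
conjecture appeared in \cite{ch}.

The closest earlier results concern very small $M$. For $M=1$ both sides are
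governed by the universal even spin algebra of \cite{kl}, and this leads to
isomorphisms between simple quotients \cite{ckl1}, \cite{cl2}. A universal algebra
with $\spa_2$ currents was constructed in \cite{ckl2}. These works solve the Jacobi
identities for a prescribed list of generators, so each $M$ needs
a new classification.

The present paper treats all $M$ and $\ell$, and all eight families, at once.
Theorem~\ref{thm:hom} gives an explicit homomorphism from the universal
$\Wc$-algebra to the coset. Theorem~\ref{thm:iso} shows that in any given conformal
weight it is bijective for all but finitely many $M'$. This is the form in which we
prove the conjecture. The homomorphism can fail to be surjective for a particular
$M'$, and we do not determine the exceptional values. The matching equations also
have a second branch of solutions, which we do not treat; see
Remark~\ref{rem:lim}.

We treat the matrix size as a parameter, following Molev's work \cite{m} on
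Segal--Sugawara vectors. There the
Brauer diagrams with horizontal edges are removed from the formulas. After that the
size of the generator matrix enters only through scalar coefficients, and the matrix
may be enlarged. Our defining relations have a similar feature. We choose generators
whose operator product expansions are quadratic, contain no contraction of indices,
and do not depend on $M$ (Theorem~\ref{thm:quad}). Such relations pass from a matrix
to its corner. We then enlarge the matrix to the size for which the $\Wc$-algebra
collapses to $L_k(\p)$.

Several ingredients have predecessors. Our generators combine the matrix Miura
operators of \cite{am} with a two-point construction modelled on that of Lukyanov
and Fateev \cite{lf} in type $D$. Products of Miura operators were linked to
Calogero systems in \cite{gr}. Quadratic expansions were proposed in type $A$ in
\cite{ep}, and were observed by computer for the even spin algebra in \cite{p}.
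The passage to a corner is an affine counterpart of Olshanski's centralizer
construction \cite{o}.

\section{Rectangular $\Wc$-algebras}
\label{sec:w}

Let $U$ be a finite-dimensional superspace with a nondegenerate even supersymmetric
form, and set $m=\sdim U$. Thus a purely odd $U$ is a symplectic space.
Let $G\in U\ot U$ be the tensor dual to the form. On $U\ot U$ we have the graded flip
$P$ and the operator $Q$ which evaluates the form and multiplies $G$ by the result,
so that $Q^2=mQ$. Subscripts on matrices will indicate tensor factors. A matrix $X$ is
identified with the tensor $X_1G$. Then $P$ becomes the transposition and
$X_2G=X^{\tra}$.

We write calculations for an even space with an orthonormal basis. They involve only
tensor products, the flip and the form, so they hold for every $U$ under the sign
rule, with $\tr$ meaning the supertrace. For an orthosymplectic Lie superalgebra,
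levels refer to the form $\frac12\tr XY$, and the {\em generator matrix} is
$F=\sum X^a\ot X_a$. Here $X^a$ and $X_a$ are dual bases and the first factor is
viewed as a matrix. The bracket of an element $X$ with the entries of $F$ is given by
$[X,F]=FX-XF$. We put $X[r]=Xt^r$ and denote the translation operator of a vertex
algebra by $T$.

\subsection{Generators}
\label{subsec:gen}

Fix $\ell\geqslant 2$ and set $n=\lfloor\ell/2\rfloor$ and $\ve=(-1)^{\ell+1}$.
Equip $\CC^\ell$ with the form $\langle e_a,e_b\rangle=(-1)^a\de_{a+b,\ell+1}$. Let $\g$
be the Lie superalgebra preserving the product form on $\CC^\ell\ot U$, and let
$f=\sum_a e_{a+1,a}\ot 1$. Grade $\g$ by giving $e_{ab}\ot X$ the degree $b-a$.
Then $\g_0$ is the sum of $n$ copies of $\gl(U)$ and, for odd $\ell$, one copy of
$\osp(U)$. The diagonal blocks of the generator matrix are
\begin{equation}\label{blocks}
A^{(1)},\ \dots,\ A^{(n)},\ B,\ -A^{(n)\tra},\ \dots,\ -A^{(1)\tra},
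\end{equation}
where $B=-B^\tra$ is present only for odd $\ell$. For $\al\in\CC$ let $V$ be the
universal affine vertex superalgebra of $\g_0$ with the relations
\begin{align}
\label{aa}
\big[A[r]_1,A[s]_2\big]&=\big(A[r+s]_2-A[r+s]_1\big)P+r\,\de_{r,-s}\,(\al P+1),\\
\label{bb}
\big[B[r]_1,B[s]_2\big]&=\big[B[r+s]_2,\,P-Q\big]+r\,\de_{r,-s}\,(\al+2)(P-Q),
\end{align}
where $A$ is any of the $A^{(a)}$.

If $U$ is purely even or purely odd, then $\g$ is an orthogonal or symplectic Lie
algebra. In this case we set
\[
\Wc_\al(U)=\Wc^{k'}(\g,f),\qquad k'=\al-(\ell-1)m+2\ve .
\]
The shifted level is $\psi=\al+m$. We will use the following facts; for $\g=\oa_4$
they apply to each simple factor.
\begin{enumerate}
\item[(W1)]
The algebra $\Wc_\al(U)$ is freely generated by elements labelled by a basis of $\g^f$.
Those of weight $r=1,\dots,\ell$ correspond to the matrices with $X^\tra=(-1)^rX$.
The algebra is the kernel of a differential which is polynomial in the level
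\cite{kw}.
\item[(W2)]
The Miura map $\Wc_\al(U)\to V$ is injective at every level \cite[Sec.~5]{a},
\cite[Sec.~5]{g}. We identify $\Wc_\al(U)$ with its image.
\item[(W3)]
Let $\Mc$ be the $V$-module induced from the $\g_0$-module $\g_{-1}$, with the Sugawara
operator $L_{-1}$. For generic $\al$ the subalgebra $\Wc_\al(U)$ is the kernel of the
screening operator $v\mapsto\operatorname{Res}_z e^{zL_{-1}}Y(v,-z)f\in\Mc$
\cite[Theorem~A]{g}.
\end{enumerate}
By (W1) and (W2), each weight space of $\Wc_\al(U)$ forms a vector subbundle over the
$\al$-line. So if a vector depends polynomially on $\al$ and lies in $\Wc_\al(U)$
generically, then it does so for all $\al$.

Now let $U$ be arbitrary. Identify the space $V$ with the algebra $\Uc$ {\em opposite}
to ${\rm U}(t^{-1}\g_0[t^{-1}])$, and put
$X(z)=\sum_{r\geqslant0}X[-r-1]z^r$. We will work with series in
\[
(\Uc\ot U\ot U)[[z,w]][x^{-1}],\qquad x=z-w,\quad u=(z+w)/2,
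\]
and write $\equiv$ for equality modulo the series regular in $x$. Let $\si$ swap $z$
and $w$. The commuting Dunkl operators
\[
y_1=\al\,\di_z-\ve x^{-1}(1-\si),\qquad y_2=\al\,\di_w+\ve x^{-1}(1-\si)
\]
preserve regular series. They equal $\frac{\al}{2}\di_u\pm y$ with
$y=\al\,\di_x-\ve x^{-1}(1-\si)$, and
\begin{equation}\label{yx}
y\,x^{-j}=-[j]\,x^{-j-1},\qquad [j]=\al j+\ve\big(1-(-1)^j\big).
\end{equation}
Set $\de=G/x$ and
\[
\na^{(a)}_1=y_1+A^{(a)}(z)_1,\qquad \na^{(a)}_2=y_2+A^{(a)}(w)_2,\qquad
K=\begin{cases}\de&\text{for even $\ell$,}\\ \big(y+B(u)_1\big)\de&\text{for odd $\ell$.}\end{cases}
\]
Define tensors $W_r\in V\ot U\ot U$ of conformal weight $r$ by
\begin{equation}\label{phi}
\Phi:=\na^{(1)}_1\na^{(1)}_2\dots\na^{(n)}_1\na^{(n)}_2K
\equiv(-1)^n\sum_{r=0}^{\ell}e^{uT}\,W_r\ y^{\ell-r}x^{-1}.
\end{equation}
All operators here commute with $\di_u-T$, and
$x\,y^jx^{-1}\equiv-[j]\,y^{j-1}x^{-1}$. Hence the expansion exists over $\CC[\al]$ and
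defines $W_r$ for every $\al$. In particular, $W_0=G$.

\begin{thm}\label{thm:gen}
We have $PW_r=(-1)^rW_r$. The matrix $W_1$ is the generator matrix of the subalgebra
$1\ot\osp(U)\subset\g_0$, and for $X\in\osp(U)$ and $s\geqslant0$
\begin{equation}\label{cov}
X[s]\,W_r=-(-2)^{-s}\,d_{r-s+1}\dots d_r\,\big(X_1+(-1)^sX_2\big)W_{r-s},
\end{equation}
where $d_j=[\ell+1-j]$ and $W_j=0$ for $j<0$. If $U$ is purely even or purely odd, then
the independent entries of $W_1,\dots,W_\ell$ freely generate $\Wc_\al(U)$.
\end{thm}

\begin{proof}
Write $\wh X=\big(X(z)-X(w)\big)/x$. Then
\begin{equation}\label{dunkl}
\begin{gathered}
[y_1,X(w)]=[y_2,X(z)]=\ve\wh X\si,\\
[y_1,X(z)]=\al X'(z)-\ve\wh X\si,\qquad [y_2,X(w)]=\al X'(w)-\ve\wh X\si.
\end{gathered}
\end{equation}
By \eqref{aa} we have $[A(z)_1,A(w)_2]=(\wh A_1-\wh A_2)P$ in $\Uc$. Omitting the
superscript $a$, we get
\begin{equation}\label{nana}
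[\na_1,\na_2]=(\wh A_1-\wh A_2)(P-\ve\si).
\end{equation}
Call a series $v$ {\em symmetric} if $\si v=\ve Pv$. Conjugation by $\si P$ swaps $\na_1$
and $\na_2$, so \eqref{nana} shows that $\na_1\na_2$ preserves symmetric series.
Since $K$ is symmetric, so is $\Phi$. This gives $PW_r=(-1)^rW_r$.

\begin{lem}\label{lem:vert}
If $v$ is symmetric and its coefficients do not involve $A=A^{(a)}$, then
$\na_1\na_2\,v=D_1D_2\,v$, where
\[
D_1=\al\,\di_z-\ve x^{-1}+Y(A,z)_1,\qquad D_2=\al\,\di_w+\ve x^{-1}+Y(A,w)_2 .
\]
\end{lem}

\begin{proof}
By \eqref{aa}, the product of vertex operators acts on $v$ as
\[
Y(A,z)_1Y(A,w)_2=A(z)_1A(w)_2+\frac{\big(A(z)_2-A(z)_1\big)P}{x}+\frac{\al P+1}{x^2},
\]
where the first product on the right is taken in $\Uc$. Next, move $\si$ to the right
in the Dunkl operators and replace it by $\ve P$. On $v$ this gives
\begin{align*}
y_1y_2&=\Big(\al\di_z-\frac{\ve}{x}\Big)\Big(\al\di_w+\frac{\ve}{x}\Big)+\frac{\al P+1}{x^2},\\
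y_1A(w)_2+A(z)_1y_2&=\Big(\al\di_z-\frac{\ve}{x}\Big)A(w)_2
+A(z)_1\Big(\al\di_w+\frac{\ve}{x}\Big)+\frac{\big(A(z)_2-A(z)_1\big)P}{x}.
\end{align*}
The lemma follows from the three formulas.
\end{proof}

Thus $\Phi=D^{(1)}_1D^{(1)}_2\dots D^{(n)}_1D^{(n)}_2K$. For $X\in\osp(U)$ we have
\[
\big[X[s],Y(A,z)\big]=\big[\al\,\di_z+Y(A,z),\,z^sX\big].
\]
Hence the operator $X[s]+z^sX_1+w^sX_2$ commutes with all $D^{(a)}_i$. It takes $K$ to a
regular symmetric series. This is clear for even $\ell$, and for odd $\ell$ it follows
from
\[
X[s]\,B(u)=u^s\big(B(u)X-XB(u)\big)+(\al+2)\,s\,u^{s-1}X,\qquad y\,\de=-(\al+2)\,G/x^2 .
\]
By the lemma, the operator takes $\Phi$ to a regular series. Setting $u=0$ and using
\eqref{yx}, we obtain \eqref{cov}.

Let $\ol W_r$ be the component of $W_r$ of degree $r$ for the
Poincar\'e--Birkhoff--Witt filtration of $V$. It comes from the terms in \eqref{phi}
without derivatives of the matrices. So
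\begin{equation}\label{symb}
\sum_{r=0}^\ell\ol W_r\,\zeta^{\ell-r}=(\zeta+x_1)\dots(\zeta+x_\ell),
\end{equation}
where $x_1,\dots,x_\ell$ are the matrices \eqref{blocks} with commuting entries. In
particular, $W_1$ is as stated.

Assume now that $U$ is purely even or purely odd. To apply (W3), take $\al$ generic and
form the Lie algebra $\agot=\g_0\ltimes\g_{-1}$ with $\g_{-1}$ abelian. Extend $V$ and
$\Uc$ to $\agot$, with no new central terms. The part of degree one in $\g_{-1}$ maps
onto $\Mc$ by the $V$-module homomorphism $T^jc\mapsto L_{-1}^jc$ for $c\in\g_{-1}$.
Denote its kernel by $\Nc$. By skew-symmetry, the screening operator is the derivation
$\Theta=\operatorname{ad}f$ taken modulo $\Nc$.

Write $\Theta=\Theta_1+\dots+\Theta_n$ according to the blocks $(a,a+1)$ of the generator
matrix. For a fixed $a$ denote this block by $C$, and let $A=A^{(a)}$ and $A^+$ be the
adjacent diagonal blocks. The Sugawara formula gives
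$\psi L_{-1}C=C\cdot A^+[-1]-A[-1]\cdot C$, where the modes act on the entries of $C$.
We have $[A_1,C_2]=-PC_2$ and so $\sum_j[A_{ij},C_{jl}]=-m\,C_{il}$, except in the case
$\ell=2a$. In that case $C=C^\tra$ and the sum is $-(m+1)C_{il}$. Rewrite the Sugawara
formula in $\Uc$, with all matrices taken in the mode $-1$. We find that $\Nc$ contains
the entries of
\[
R=\begin{cases}\al\,TC+AC-CA^+&\text{if $\ell\ne2a$,}\\
(\al-1)\,TC+AC+CA^\tra&\text{if $\ell=2a$,}\end{cases}
\]
their derivatives, and the right multiples of these by elements of $V$.

\paragraph{Case $a<n$.}
Here $\Theta_aA=C$ and $\Theta_aA^+=-C$. Therefore
\[
\Theta_a(A+A^+)=0,\qquad \Theta_a(\al\,TA^++AA^+)=-R.
\]
The operators $D^{(a)}_2$ and $D_1^{(a+1)}$ commute. Hence $A$ and $A^+$ enter $\Phi$
only through the products $D_i^{(a)}D_i^{(a+1)}$, that is, through the fields of the two
matrices above. The kernel of $\Theta_a$ modulo $\Nc$ is a vertex subalgebra which
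contains the other summands of $\g_0$. So it contains the entries of all $W_r$.

\medskip

For $a=n$ it suffices to consider the singular part of $\na^{(n)}_1\na^{(n)}_2K$, because
$\Theta_n$ annihilates $A^{(b)}$ for $b<n$.

\paragraph{Case $a=n$, even $\ell$.}
At $u=0$ we have
\[
-\na_1\na_2\,\de\equiv\Big(y^2+(A-A^\tra)\,y-AA^\tra-\frac{\al}{2}\,TA^\tra
-\frac{\al-2}{2}\,TA\Big)x^{-1}.
\]
Since $\Theta_nA=C=C^\tra$, the image under $\Theta_n$ is $-R\,x^{-1}$.

\paragraph{Case $a=n$, odd $\ell$.}
Here $\ve=1$, $A^+=B$, $\Theta_nA=C$ and $\Theta_nB=C^\tra-C$. Matrices with the subscripts
$1$ and $2$ are evaluated at $z$ and $w$, respectively. We have
\[
\Theta_n(\na_1\na_2K)\equiv C_1\na_2K+\na_1C_2K+\na_1\na_2(C_2-C_1)\de .
\]
Use \eqref{dunkl} together with $K\equiv(y_1+B_1)\de\equiv-(y_2+B_2)\de$ and $\si\de=-\de$.
The expression becomes
\begin{equation}\label{four}
\na_1(R_2+\wh C_2)\de-\na_2(R_1+\wh C_1)\de-[\na_2,C_1]K-[\na_1,\na_2]\,C_1\de .
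\end{equation}
Modulo $\Nc$ we may replace $\na_1R_2\de$ by $[A_1,R_2]\de$. Since $[A_1,C_2]=\wh C_1P$
in $\Uc$,
\[
[A_1,R_2]=\big(\al\,\di_w\wh C_1+(\wh A_1-\wh A_2)\,C(w)_1+A_2\wh C_1-\wh C_1B(w)_1\big)P.
\]
From now on evaluate all matrices at $u$. The first term of \eqref{four} reduces to
\[
C'_2\,y\,\de+\Big(\frac{\al}{2}(C''_1+C''_2)+(A'_1-A'_2)C_1+A_2C'_1+A_1C'_2-C'_1B_1\Big)\de .
\]
To get $\na_2(R_1+\wh C_1)\de$, swap the subscripts and replace $y$ by $-y$. As
$B_2\de=-B_1\de$, the difference of the first two terms is
\begin{equation}\label{diff}
(C'_1+C'_2)(y-B_1)\de+(A'_1-A'_2)(C_1+C_2)\de .
\end{equation}
On the other hand, $[\na_2,C_1]=\wh C_1\si+\wh C_2P$ and $\si K=PK=(y-B_1)\de$. Since
$\wh C=C'(u)+O(x^2)$, the third term of \eqref{four} cancels the first summand of
\eqref{diff}. By \eqref{nana}, the fourth term cancels the second summand.

\medskip

Thus the entries of the $W_r$ belong to $\Wc_\al(U)$ for generic $\al$, and so for all
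$\al$. Formula \eqref{symb} defines a map from $\g_0$ to a space of dimension
$\dim\g^f=\dim\g_0$. Take a point where $x_1,\dots,x_\ell$ are distinct scalar matrices.
The differential is injective there, because the polynomials
$\prod_{b\ne a}(\zeta+x_b)$ are linearly independent. By the Jacobian criterion, the
independent entries of all $T^j\,\ol W_r$ are algebraically independent. Hence the
ordered monomials in the entries of the $T^jW_r$ are linearly independent, and they form
a basis by (W1).
\end{proof}

The proof also shows that the subalgebra $\gr\Wc_\al(U)\subset\gr V$ is the polynomial
algebra in the independent entries of the matrices $T^j\,\ol W_r$.

\subsection{Quadratic relations}
\label{subsec:quad}

Let the group $\Sym_4$ permute the factors of $U^{\ot4}$.

\begin{thm}\label{thm:quad}
For $1\leqslant r,s\leqslant\ell$ and $j\geqslant0$ there are relations in
$V\ot U^{\ot 4}$ of the form
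\begin{equation}\label{quad}
(W_r)_{12}\,{}_{(j)}\,(W_s)_{34}=\sum c^{\,\pi}_{p,q,a,b}(\al)\ \pi
\Big((T^aW_p)_{12}\,{}_{(-1)}\,(T^bW_q)_{34}\Big),
\end{equation}
summed over $\pi\in\Sym_4$, $0\leqslant p,q\leqslant\ell$ and $a,b\geqslant0$ with
$p+q+a+b=r+s-j-1$. The coefficients are polynomials in $\al$ which depend on
$\ell,r,s,j$ but not on $U$. If $U$ is purely even or purely odd, then \eqref{quad}
and $PW_r=(-1)^rW_r$ are defining relations of $\Wc_\al(U)$.
\end{thm}

\begin{proof}
Call a tensor {\em simple} if it has the form
$X^{(1)}\dots X^{(n)}\,\pi(J_{12}J'_{34})$. Here each of $J,J'$ is $G$ or a matrix
$B[-i]$, and $X^{(a)}$ is a product of matrices $A^{(a)}[-i]$ acting in pairwise
distinct tensor factors. Simple tensors with two factors are defined in the same way.
By \eqref{phi}, each $T^aW_p$ is a combination of them.

By \eqref{aa}, commuting two matrices $A^{(a)}$ leaves at most one matrix in their two
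factors, possibly followed by a flip. The flip can be moved to the right by
relabelling the factors. In \eqref{bb} the operator $Q$ disappears as well, because
\[
Q_{13}\,G_{12}G_{34}=G_{13}G_{24},\qquad Q_{13}\,G_{12}B_{34}=G_{13}B_{24}.
\]
No closed loop, and hence no factor $m$, can occur. Therefore both sides of
\eqref{quad} can be expanded in simple tensors whose matrices are written in a fixed
order, with coefficients in $\CC[\al]$ independent of $U$. Let $\Tc$ be the free
$\CC[\al]$-module on these ordered simple tensors of weight $r+s-j-1$. It is enough to
prove \eqref{quad} in $\Tc$.

Take $U=\CC^m$ with $m$ large. We use the fundamental theorems for the orthogonal group
\cite{pr}. Covariants of generic matrices with values in $U^{\ot4}$ are spanned by
products of traces and two words, the words being placed on a pairing of the four
factors. In bounded degree the only relations come from cyclicity and transposition.
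In particular, $\Tc$ embeds into $V\ot U^{\ot4}$ over $\CC[\al]$.

Let $\Xi\in\Tc$ have entries in $\Wc_\al(U)$. We claim that its symbol is a combination
of the tensors $\pi\big((T^a\,\ol W_p)_{12}(T^b\,\ol W_q)_{34}\big)$. Subtracting the
corresponding $(-1)$-products lowers the filtration degree, so \eqref{quad} will follow
by induction.

The symbol is a covariant $\Gamma$ of the generic matrices $T^a\,\ol W_p$ with
$p\geqslant 1$. The substitution \eqref{symb} is injective and preserves the number of
traces of nonempty words. Simple tensors contain no traces, so neither does $\Gamma$.
Hence for each pairing the component of $\Gamma$ lies in $\mathcal F\ot\mathcal F$,
where $\mathcal F$ is the free associative algebra on the symbols $T^a\,\ol W_p$.
Each of the two words in a simple tensor contains at most one of the letters $T^ax_1$.
So it suffices to show that an element of $\mathcal F$ of degree $D$ has degree exactly
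$D$ in these letters after the substitution.

By \eqref{symb}, we have $\ol W_p=x_1e_{p-1}+e_p$, where $e_p$ is the sum of the ordered
products of $p$ distinct letters from $x_2,\dots,x_\ell$. The elements $T^a(x_1e_{p-1})$
with $1\leqslant p\leqslant\ell$ are linearly independent. Each of their words begins
with a derivative of $x_1$ and contains no other. A product of such words factors
uniquely, so these elements generate a free algebra. This proves the claim.

Finally, $p+q<r+s$ in \eqref{quad}. The vertex algebra defined by the relations is
therefore spanned by ordered monomials; cf.\ \cite{dk}. By Theorem~\ref{thm:gen} it is
isomorphic to $\Wc_\al(U)$.
\end{proof}

\begin{remark}\label{rem:princ}
For $U=\CC$ the theorem says that the principal $\Wc$-algebras of types $B$ and $C$
close quadratically in every rank and at every level. For the even spin algebra,
quadratic closure was checked in \cite{p} for pairs of generators of total weight up
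to $20$.
\qed
\end{remark}

\section{Coset realizations}
\label{sec:coset}

\subsection{Homomorphisms to cosets}
\label{subsec:hom}

Let $Z$ be another superspace with a form as in Sec.~\ref{sec:w}, and let $F$ be the
generator matrix of $\p=\osp(Z)$. The symbols $G$, $P$ and $Q$ now refer to $Z$. Set
\[
\om=\sdim Z,\qquad \ka=k+\om-2,\qquad d_r=\ka r-\om+1-(-1)^r,
\]
and assume $\ka\ne0$. The universal affine vertex superalgebra $V^k(\p)$ has the Sugawara
vector $L^\p=\tr F[-1]^2/4\ka$. Define $S_r\in V^k(\p)\ot Z\ot Z$ by $S_0=G$ and
\begin{equation}\label{rec}
S_r=-\Big(1-\frac{Q}{\ka r}\Big)\sum_{s=1}^r(-2)^{-s}\,d_{r-s+1}\dots d_{r-1}\,
\big(F[-s]_1+(-1)^sF[-s]_2\big)S_{r-s},
\end{equation}
where the modes act on $V^k(\p)$ in the usual way. This is a form of the
Knizhnik--Zamolodchikov equation \cite{kz} for two vector fields in the vacuum
channel. By induction, $PS_r=(-1)^rS_r$.

Suppose that $Z=U\oplus U^\perp$, where $U\ne0$ is purely even or purely odd. Let $H$ be
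the group of even isometries of $U^\perp$, let $\h=\osp(U^\perp)$, and set
$N=\sdim U^\perp$. Denote by $S^U_r$ the corner of $S_r$, that is, its projection
to $U\ot U$.

\begin{thm}\label{thm:hom}
Suppose that
\begin{equation}\label{line}
\ka=\frac{\om-1+\ve}{\ell+1}\ne0.
\end{equation}
Then the assignment $W_r\mapsto S^U_r$ for $r=1,\dots,\ell$ defines a homomorphism
\begin{equation}\label{hom}
\Wc_{-\ka}(U)\to L_k(\p)^{H[t]},
\end{equation}
and $S_r=0$ in $L_k(\p)$ for $r>\ell$. If $\ka\ne m$, then the image contains the
conformal vector $L^\p-L^\h$ of the coset.
\end{thm}

\begin{proof}
Condition \eqref{line} means that $d_{\ell+1}=0$. For $\al=-\ka$ it implies
$d_r=[\ell+1-r]$, in agreement with the notation of Theorem~\ref{thm:gen}. We begin with
the $\Wc$-algebra of the whole space $Z$. The collapse in the next lemma is proved by
the method of \cite{amp}; see also \cite{aem} for admissible levels.

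\begin{lem}\label{lem:coll}
Let $Z=\CC^\om$ be even with $\om$ sufficiently large, and assume \eqref{line}. Then
there is a surjective homomorphism $\Wc_{-\ka}(Z)\to L_k(\oa_\om)$ with $W_r\mapsto S_r$.
\end{lem}

\begin{proof}
By \eqref{cov}, the currents $W_1$ have level $d_1=k$. Let $L$ be the conformal vector of
$\Wc_{\al}(Z)$. Its central charge is given by \cite[Eqs~(3.9) \& (3.15)]{chu}. In our
notation it equals
\[
\frac{k\,\om\,\big(\om-\ell-(\ell^2-1)\al\big)}{2(\al+\om)}\qquad\text{or}\qquad
\frac{\ell\,\om\,\big((1-\ell^2)\al^2+(\om+3\ell)\al-2\big)}{2(\al+\om)}
\]
for odd or even $\ell$, respectively. For $\al=-\ka$ both expressions reduce, under
\eqref{line}, to the Sugawara value $k\,\om(\om-1)/2\ka$. So $L'=L-L^\p$ commutes with
the currents and has central charge zero.

By \cite{l}, the $\Wc$-algebra carries an invariant bilinear form whose radical is the
maximal proper ideal. For $\om>4$ the $\oa_\om$-invariants of weight $2$ form a
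two-dimensional space. If $L'\ne0$, this space is spanned by $L'$ and $L^\p$, and $L'$ is
orthogonal to both. Hence $L=L^\p$ in the simple quotient.

Suppose that the currents generate a proper subalgebra of the simple quotient, and
factor it out as a module over the affine Lie algebra. The lowest weight space of the
resulting module is spanned by the entries of some $W_r$ with $2\leqslant r\leqslant\ell$.
It is annihilated by the positive modes. So $r$ is the Sugawara weight of a constituent of
$Z\ot Z$, that is, one of $0$, $\om/\ka$ and $(\om-2)/\ka$. The last two numbers tend to
$\ell+1$ as $\om\to\infty$, which gives a contradiction. Thus the simple quotient is
$L_k(\oa_\om)$.

Now apply the Sugawara formula for $L_0$ to the image of $W_r$:
\begin{equation}\label{lzero}
\ka r\,W_r=(\om-1+P-Q)\,W_r+\sum_{s\geqslant1}\sum_aX_a[-s]\,X^a[s]\,W_r .
\end{equation}
By \eqref{cov} this reads
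\[
(d_r+Q)\,W_r=-\sum_{s=1}^r(-2)^{-s}\,d_{r-s+1}\dots d_r\,
\big(F[-s]_1+(-1)^sF[-s]_2\big)W_{r-s}.
\]
On tensors with $P=(-1)^r$ we have $(1-Q/\ka r)(d_r+Q)=d_r$. Moreover, $d_r\ne0$ for
$r\leqslant\ell$ and large $\om$. So the images of the $W_r$ satisfy \eqref{rec}.
\end{proof}

To pass to an arbitrary $Z$, we interpolate in $\om$. Let $\Xi$ be the difference of the
two sides of \eqref{quad} or \eqref{cov}, with $W_r$ replaced by $S_r$ and $\al$ by $-\ka$.
In \eqref{cov} we let $X$ run over the entries of $F$. If $\Xi$ has weight $e$, then it
vanishes in $L_k(\p)$ exactly when it is annihilated by all products
$F[s_1]\dots F[s_p]$ with $s_i>0$ and $\sum s_i=e$, each matrix being placed in new
tensor factors. The commutation relations express the result as a linear combination of
Brauer diagrams. Closed loops contribute factors $\om$, so the coefficients lie in
$\CC[\ka^{\pm1},\om]$ and do not otherwise depend on $Z$. For $Z=\CC^\om$ with large
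$\om$ the diagrams are linearly independent.

By Lemma~\ref{lem:coll} and Theorem~\ref{thm:quad}, the coefficients arising from
\eqref{quad} vanish at infinitely many points of the line \eqref{line}. Hence they vanish
on this line, and $S_1,\dots,S_\ell$ satisfy \eqref{quad} in $L_k(\p)$ for every $Z$.
The coefficients arising from \eqref{cov} vanish on the lines \eqref{line} for all
$\ell\geqslant\max(r,2)$, so they vanish identically. Thus for all $Z$, all $\ka\ne0$ and
all $r$ we have in $L_k(\p)$
\begin{equation}\label{covs}
X[s]\,S_r=-(-2)^{-s}\,d_{r-s+1}\dots d_r\,\big(X_1+(-1)^sX_2\big)S_{r-s},\qquad s\geqslant0 .
\end{equation}

The projection $Z^{\ot4}\to U^{\ot4}$ commutes with $\Sym_4$, and the corner of $G$ is
the corresponding tensor for $U$. Since \eqref{quad} contains no contractions, the corners
$S^U_r$ satisfy the defining relations of $\Wc_{-\ka}(U)$. They are $H$-invariant, and
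by \eqref{covs} they are annihilated by $\h[t]$. This gives \eqref{hom}.

Let $r>\ell$ and $s>0$. On the right hand side of \eqref{covs}, either the product
contains $d_{\ell+1}=0$, or $S_{r-s}=0$ by induction. So $S_r$ is annihilated by all
positive modes and vanishes in $L_k(\p)$. Finally, \eqref{rec} gives
\[
S_1=F[-1],\qquad S_2=\tfrac12(1+P)\,F[-1]^2-2L^\p\,G .
\]
The shifted level of $\h$ is $\ka-m$. Splitting the traces into blocks, we obtain
\[
\tr S^U_2-\tfrac12\tr\,(S^U_1)^2=2(\ka-m)(L^\p-L^\h),
\]
which proves the last claim.
\end{proof}

\subsection{Isomorphism in large rank}
\label{subsec:iso}

Now let $U^\perp$ be purely even or purely odd, so that $H$ is an orthogonal or
symplectic group. The parities of $\ell$, $U$ and $U^\perp$ give the eight families
mentioned in the Introduction.

\begin{thm}\label{thm:iso}
Fix $\ell$, $U$ and an integer $e\geqslant0$, and let $k$ be determined by \eqref{line}.
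For all but finitely many $N$, the homomorphism \eqref{hom} is bijective in conformal
weights at most $e$.
\end{thm}

\begin{proof}
Universal $\Wc$-algebras are simple at generic levels \cite[Sec.~3]{cl1}. In bounded
weight, nondegeneracy of the invariant form is a Zariski open condition. So
\eqref{hom} is injective in weights at most $e$ for all but finitely many $N$.

Put $L=L_k(\p)$ and $\h_-=t^{-1}\h[t^{-1}]$. For large $|N|$ the shifted level $\ka-m$ of
$\h$ has the sign of $N$. Then $L^\h_0$ has nonnegative eigenvalues on the vectors
annihilated by $t\h[t]$. Hence its eigenvalues are nonnegative on $L$ and positive on
$\h_-L$. It follows that the coset embeds into $(L/\h_-L)^H$, which is a quotient of
\[
\mathcal R=\big(V^k(\p)/\h_-V^k(\p)\big)^H .
\]
Since $S_r=0$ in $L$ for $r>\ell$, it suffices to prove the following: in weights at most
$e$, the space $\mathcal R$ is spanned by iterated $(-1)$-products of the entries of the
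$T^jS^U_r$ with $r\geqslant1$. We do this by counting powers of $N$, in the manner of
\cite{th}.

For the moment let $\nu=N/\ka$ be independent of $N$. The indices $i,j$ will refer to $U$
and $a,b$ to $U^\perp$. Call the entries of the matrices $E[s]=-F[s]/\ka$ {\em letters}.
Consider a product of letters applied to the vacuum, in which the indices from $U$ are
fixed and those from $U^\perp$ are summed in pairs. Joining the letters with a common
summation index, we split it into {\em components}: single letters $E_{ij}[s]$, open chains
and cycles. A sum $\sum_a\de_{aa}$ counts as an empty cycle. If there are $c$ cycles,
multiply the product by $N^{-c}$ and call the result a {\em monomial}.

\begin{lem}\label{lem:count}
Swapping two neighbouring letters changes a monomial by a combination of shorter
monomials with coefficients in $\CC[\nu,N^{-1}]$. The coefficients are divisible by
$N^{-1}$ if the letters lie in different components.
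\end{lem}

\begin{proof}
Each term of the commutator carries the factor $\ka^{-1}$ or $k\ka^{-2}$, and both lie in
$N^{-1}\CC[\nu,N^{-1}]$. The term is obtained by cutting the components at the two letters
and reconnecting the ends. If one component is cut, then the number of cycles grows by
at most one. If two components are cut, then it does not grow.
\end{proof}

Move the nonnegative modes to the right and the letters from $\h_-$ to the left. This
reduces any monomial, in $\mathcal R$, to a combination of ordered products of the elements
\[
E_{ij}[-s]\qquad\text{and}\qquad b^{\,ij}_{s,s'}=\sum_aE_{ia}[-s]\,E_{aj}[-s'],
\qquad s,s'\geqslant1 .
\]
By the Poincar\'e--Birkhoff--Witt theorem and the fundamental theorems for $H$, a fixed set
of these products is a basis of $\mathcal R$ in bounded weight for all large $|N|$. The
coordinates of a monomial lie in $\CC[\nu,N^{-1}]$. Setting $N^{-1}=0$ defines its
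{\em limit}, an element of the span $\Pc$ of the basis.

By Lemma~\ref{lem:count}, different components commute in the limit. So $\Pc$ is a
commutative algebra with the derivation $T$, and the limit of a monomial is the product of
the limits of its components. A nonempty cycle has zero limit, since its leftmost letter
can be moved to the far left. The limit of $v_{(-1)}v'$ is the product of the limits of $v$
and $v'$. Indeed, apart from the concatenation of $v$ and $v'$, every term contains a
nonnegative mode from $v$ which must be commuted with a letter of $v'$.

Let $I\subset\Pc$ be the span of all derivatives and of all products of two elements of
positive weight. It does not depend on $\nu$: reordering the letters of $b^{\,ij}_{s,s'}$
only adds a multiple of the derivative $E_{ij}[-s-s']$. Write $\sim$ for equality of
limits modulo $I$. From $Tb_{s,s'}=s\,b_{s+1,s'}+s'\,b_{s,s'+1}$ we get
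\begin{equation}\label{brel}
b_{r-p,p}\sim(-1)^{p-1}\binom{r-2}{p-1}\,b_{r-1,1}.
\end{equation}
By \eqref{rec}, the entries of $(-\ka)^{-r}S_r^U$ are combinations of monomials with
coefficients in $\CC[\nu,N^{-1}]$. We use the notation $(c)_p=c(c+1)\dots(c+p-1)$.

\begin{lem}\label{lem:lead}
For $r\geqslant2$ we have $(-\ka)^{-r}S^U_r\sim(\nu+1)_{r-2}\ b_{r-1,1}$.
\end{lem}

\begin{proof}
Both sides are polynomial in $\nu$, so we may take $\nu$, and hence $\ka$, irrational.
The Sugawara formula for $L_0$ then excludes singular vectors of positive weight. Thus
$V^k(\p)$ is simple and \eqref{covs} holds in $V^k(\p)$. Define $\vp_r$ by
\[
\sum_{r\geqslant0}\vp_r\,x^r=e^{xT/2}\sum_{r\geqslant0}\frac{(-x)^r\,S_r}{d_1\dots d_r}.
\]
Since $d_p/\ka\to p-\nu$, we have $(-\ka)^{-r}S^U_r\sim(1-\nu)_r\,\vp^U_r$. Relation
\eqref{covs} becomes $X[s]\,\vp_r=-X_1\vp_{r-s}$ for $s\geqslant1$. As in \eqref{lzero}, we
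derive
\begin{equation}\label{asym}
\ka^{-1}(\ka r-\om+1-P+Q)\,\vp_r=\sum_{s=1}^rE[-s]_1\,\vp_{r-s}.
\end{equation}
The term with $P$ carries an extra factor $N^{-1}$. For $r\geqslant1$ each monomial in the
term with $Q$ contains such a factor or a nonempty cycle. So in the limit the operator on
the left may be replaced by $r-\nu$.

Fix $i,j$ and $r$, and put
\[
\eta_p=\sum_aE_{ia}[p-r]\,(\vp_p)_{aj},\qquad Y_p=\eta_1+\dots+\eta_p,\qquad 1\leqslant p<r,
\]
with $Y_0=0$. A term in which an index from $U$ separates two factors of positive weight
has its limit in $I$. Hence the $(i,j)$ entry of \eqref{asym} gives
$(r-\nu)(\vp_r)_{ij}\sim Y_{r-1}$. Next substitute the $(a,j)$ entry of \eqref{asym} into
$\eta_p$, and move the letter $E_{ab}[-s]$ to the left by means of
\[
\sum_a\big[E_{ia}[p-r],E_{ab}[-s]\big]=\frac{N-1}{\ka}\,E_{ib}[p-s-r].
\]
This gives $(p-\nu)\,\eta_p\sim b^{\,ij}_{r-p,p}+\nu\,Y_{p-1}$, or equivalently
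$(p-\nu)\,Y_p\sim p\,Y_{p-1}+b^{\,ij}_{r-p,p}$. Solving the recurrence and using
\eqref{brel}, we find
\[
(1-\nu)_r\,(\vp_r)_{ij}\sim(r-1)!\,\sum_{p=1}^{r-1}(-1)^{p-1}\binom{r-2}{p-1}
\frac{(1-\nu)_{p-1}}{p!}\ b^{\,ij}_{r-1,1}.
\]
By the Chu--Vandermonde identity, the coefficient equals $(\nu+1)_{r-2}$.
\end{proof}

Now impose \eqref{line}. Then $\nu$ is a rational function of $N$ with the value $\ell+1$
at infinity, where the coefficients in Lemma~\ref{lem:lead} are nonzero. By \eqref{brel}
and induction on the weight, the limits of the entries of the $(-\ka)^{-r}S^U_r$ generate
$\Pc$ as a differential algebra. So in each weight the coordinate matrix of their iterated
products and derivatives has a maximal minor which is nonzero at $N=\infty$. This minor is
a rational function of $N$, and it is nonzero for all but finitely many $N$.
\end{proof}

\begin{remark}\label{rem:lim}
(i) The homomorphism \eqref{hom} is not surjective for every $N$. Take $\ell=2$, $U=\CC$ and
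$U^\perp=\CC^2$. Then $L_k(\p)$ is the simple affine vertex algebra of $\mathfrak{sl}_2$ at
the standard level $-4/3$, and $\Wc_{-\ka}(U)$ is the Virasoro algebra of central charge
$-7$. By \cite{ad}, the commutant of $\h$ is the singlet algebra of type $(2,5)$. The square
of its generator of weight $5$ produces an $H$-invariant primary vector of weight $16$,
which is not in the image. We do not know whether \eqref{hom} is bijective in all weights
simultaneously once $|N|$ is large.

(ii) For fixed $k$ and $m$, the central charge of the coset is
\[
\frac{km}{2}\Big(1-\frac{(k-1)(k-2)}{\ka(\ka-m)}\Big).
\]
It is invariant under $\ka\mapsto m-\ka$. So the central charges and levels also match for
$\al=\ka-m$ and $k=\ell\al+1+\ve$. Theorems~\ref{thm:hom} and \ref{thm:iso} make no claim
about this second branch.
\qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{ad}
D. Adamovi\'c, {\it A construction of admissible $A_1^{(1)}$-modules of level $-4/3$},
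J. Pure Appl. Algebra {\bf 196} (2005), 119--134.

\bibitem{amp}
D. Adamovi\'c, P. M\"oseneder Frajria and P. Papi, {\it New approaches for studying
conformal embeddings and collapsing levels for $W$-algebras}, Int. Math. Res. Not. (2023).

\bibitem{a}
T. Arakawa, {\it Introduction to W-algebras and their representation theory},
arXiv:1605.00138.

\bibitem{aem}
T. Arakawa, J. van Ekeren and A. Moreau, {\it Singularities of nilpotent Slodowy slices and
collapsing levels of W-algebras}, Forum Math. Sigma {\bf 12} (2024).

\bibitem{am}
T. Arakawa and A. Molev, {\it Explicit generators in rectangular affine $\Wc$-algebras of
type $A$}, Lett. Math. Phys. {\bf 107} (2017), 47--59.

\bibitem{ch}
T. Creutzig and Y. Hikida, {\it Rectangular W-algebras, extended higher spin gravity and dual
coset CFTs}, J. High Energy Phys. (2019), no.~2, 147.

\bibitem{chu}
T. Creutzig, Y. Hikida and T. Uetoko, {\it Rectangular W-algebras of types $so(M)$ and
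$sp(2M)$ and dual coset CFTs}, arXiv:1906.05872.

\bibitem{ckl1}
T. Creutzig, V. Kovalchuk and A. R. Linshaw, {\it Generalized parafermions of orthogonal
type}, J. Algebra {\bf 593} (2022).

\bibitem{ckl2}
T. Creutzig, V. Kovalchuk and A. R. Linshaw, {\it Building blocks for $\Wc$-algebras of
classical types}, preprint, 2024.

\bibitem{cl1}
T. Creutzig and A. R. Linshaw, {\it Trialities of $\Wc$-algebras}, Camb. J. Math. {\bf 10}
(2022), 69--194.

\bibitem{cl2}
T. Creutzig and A. R. Linshaw, {\it Trialities of orthosymplectic $\Wc$-algebras}, Adv. Math.
{\bf 409} (2022).

\bibitem{dk}
A. De Sole and V. G. Kac, {\it Freely generated vertex algebras and non-linear Lie conformal
algebras}, Comm. Math. Phys. {\bf 254} (2005), 659--694.

\bibitem{ep}
L. Eberhardt and T. Proch\'azka, {\it The matrix-extended $\Wc_{1+\infty}$ algebra},
arXiv:1910.00041.

\bibitem{gr}
D. Gaiotto and M. Rap\v{c}\'ak, {\it Miura operators, degenerate fields and the M2-M5
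intersection}, J. High Energy Phys. (2022), no.~1, 086.

\bibitem{g}
N. Genra, {\it Screening operators for $\Wc$-algebras}, Selecta Math. {\bf 23} (2017);
arXiv:1606.00966.

\bibitem{th}
G. 't Hooft, {\it A planar diagram theory for strong interactions}, Nuclear Phys. B {\bf 72}
(1974), 461--473.

\bibitem{krw}
V. Kac, S.-S. Roan and M. Wakimoto, {\it Quantum reduction for affine superalgebras}, Comm.
Math. Phys. {\bf 241} (2003), 307--342.

\bibitem{kw}
V. G. Kac and M. Wakimoto, {\it Quantum reduction and representation theory of superconformal
algebras}, Adv. Math. {\bf 185} (2004), 400--458.

\bibitem{kl}
S. Kanade and A. R. Linshaw, {\it Universal two-parameter even spin $\Wc_\infty$-algebra},
Adv. Math. {\bf 355} (2019); arXiv:1805.11031.

\bibitem{kz}
V. G. Knizhnik and A. B. Zamolodchikov, {\it Current algebra and Wess--Zumino model in two
dimensions}, Nuclear Phys. B {\bf 247} (1984), 83--103.

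\bibitem{l}
H. Li, {\it Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl.
Algebra {\bf 96} (1994), 279--297.

\bibitem{lf}
S. L. Lukyanov and V. A. Fateev, {\it Additional symmetries and exactly soluble models in
two-dimensional conformal field theory}, Sov. Sci. Rev. A Phys. {\bf 15} (1990).

\bibitem{m}
A. I. Molev, {\it On Segal--Sugawara vectors and Casimir elements for classical Lie algebras},
Lett. Math. Phys. {\bf 111} (2021).

\bibitem{o}
G. I. Olshanski, {\it Twisted Yangians and infinite-dimensional classical Lie algebras}, in
``Quantum Groups'', Lecture Notes in Math. {\bf 1510}, Springer, 1992.

\bibitem{pr}
C. Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv. Math. {\bf 19} (1976),
306--381.

\bibitem{p}
T. Proch\'azka, {\it On even spin $\Wc_\infty$}, arXiv:1910.07997.

\end{thebibliography}

\end{document}
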